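\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title[Counting solutions of the planar $L_p$ dual Minkowski problem]{A short proof of the exact count of solutions to the planar isotropic $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Tao recently counted the nonconstant positive solutions of the planar isotropic $L_p$ dual Minkowski problem for all real $p$ and $q$. We give a short, self-contained proof of this theorem. For $q > p$, the period integral is the quarter period of an oscillator $\ddot v + f(v) = 0$ whose force is first concave and then convex. Outside three isochronous cases, a classical argument on the linearized equation leaves room for at most one critical point, and the count follows by comparison with harmonic oscillators.
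\end{abstract}

\maketitle

\section{Introduction}

Minkowski problems ask which measures on the sphere arise from convex bodies through a given geometric construction; see Schneider \cite{Sch14} for background. Two much studied examples are the $L_p$ Minkowski problem of Lutwak \cite{Lut93} and the dual Minkowski problem of Huang, Lutwak, Yang and Zhang \cite{HLYZ16}. Both belong to the two-parameter family of $L_p$ dual Minkowski problems, posed by Lutwak, Yang and Zhang \cite{LYZ18}. For constant data in the plane, the support function $u$ of the body has to satisfy
\begin{equation} \label{eq:main}
    u^{1 - p} ((u')^2 + u^2)^\frac{q - 2}{2} (u'' + u) = 1, \qquad u > 0 \quad \text{on } \mathbb S^1.
\end{equation}

Andrews \cite{And03} classified the solutions for $q = 2$ by means of a period integral. Liu and Lu \cite{LL} studied the case $p = 0$, in which the period need not be monotone. Li and Wan \cite{LW} considered all $(p, q)$. They found the limits of the period, its dualities and its monotonicity in $p$ and $q$, and they counted the solutions on a large part of the parameter plane. The count was completed by Tao \cite{Tao}, whose theorem we reprove here. Call the pairs $(1, 2)$, $(-2, -1)$ and $(-2, 2)$ \emph{exceptional}.

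\begin{theorem}[Tao] \label{thm:main}
    Write $N(p, q)$ for the number of rotation classes of nonconstant $C^2$ solutions of \eqref{eq:main}. It is infinite at the exceptional pairs. At every other $(p, q) \in \R^2$ it is given as follows.
    \begin{enumerate}
        \item For $q - p \le 0$, we have $N(p, q) = 0$.
        \item For $0 < q - p \le 1$, we have $N(p, q) = 1$ when $q - p < 1$, $q > 2p$ and $2q > p$ all hold, and $N(p, q) = 0$ otherwise.
        \item For $1 < q - p \le 4$, we have $N(p, q) = 1$ when $q < 2p$ or $2q < p$, and $N(p, q) = 0$ otherwise.
        \item For $q - p > 4$, we have
        \[
        N(p, q) = \ceil{\sqrt{q - p}} -
        \begin{cases}
            1, & \text{if } q < 2p \text{ or } 2q < p, \\
            3, & \text{if } p < 0 < q \text{ and } \frac{1}{q} - \frac{1}{p} \le 1, \\
            2, & \text{in all other cases}.
        \end{cases}
        \]
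    \end{enumerate}
\end{theorem}

The proof in \cite{Tao} writes the period as a convolution when $p \le 0 < q$ and then makes three separate studies of it. The increasing region is found by inverting a Laplace transform, which is a ratio of gamma functions. The decreasing region is found from a differential inequality. The bound on the number of critical points comes from an identity for the derivative of an auxiliary second-order expression, followed by a sign-change lemma for Abel integrals. The limits, dualities and parameter monotonicity are quoted from \cite{LW}.

We replace the three studies by one observation: for every $q > p$, the period integral is the quarter period of a symmetric oscillator with a concave-convex force $f$. The bound on critical points is then a matter of two integrations by parts, by an argument due to Korman, Li and Ouyang \cite{KLO96}; see also \cite{KS00}. The two upper bounds that the count requires come from the pointwise inequalities $f(s) \ge s$ and $f(s) \ge s/4$. No transform, duality or variation of $(p, q)$ is needed, and no result of the cited papers is assumed. The exact regions of monotonicity, which \cite{Tao} also describes, play no role.

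We owe to \cite{Tao} the energy $E$, the formula \eqref{eq:period}, and the idea of studying the sum and the difference of the two slopes in \eqref{eq:m}. The conclusions of Lemma~\ref{lem:width} (for $p \le 0 < q$), Theorem~\ref{thm:critical}, Proposition~\ref{prop:half} and Lemma~\ref{lem:pi} are also contained in that paper, with different proofs. In particular, Lemma~\ref{lem:width} is derived here from a single monotone quantity.

Section~\ref{sec:2} sets up the period integral, builds the oscillator and finds the shape of its force. Section~\ref{sec:3} deals with the critical points of the period and with the level $\pi/2$. The solutions are counted in Section~\ref{sec:4}.

\section{Preliminaries} \label{sec:2}

\subsection{The period integral}

At a critical point of $u$, equation \eqref{eq:main} reads $u'' = u(u^{p - q} - 1)$. For $p > q$ this gives $\max u \le 1 \le \min u$. For $p = q$ all positive constants are solutions, and by ODE uniqueness any solution with a critical point is one of them. This proves part (1) of Theorem~\ref{thm:main}. From now on,
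\[
\delta := q - p > 0.
\]

Put
\[
\alpha := \arctan \frac{u'}{u}, \qquad y := p \log u - \frac{q}{2} \log((u')^2 + u^2) = -\delta \log u + q \log \cos \alpha.
\]
The map $(u, u') \mapsto (\alpha, y)$ is a diffeomorphism of $(0, \infty) \times \R$ onto $(-\frac{\pi}{2}, \frac{\pi}{2}) \times \R$. Since $\alpha' + 1 = u(u'' + u)/((u')^2 + u^2)$, it turns \eqref{eq:main} into
\begin{equation} \label{eq:system}
    \alpha' = e^y - 1, \qquad y' = -(qe^y - p) \tan \alpha.
\end{equation}
The set $I := \{ y : qe^y > p \}$ is an open interval containing $0$. If $y_0$ is a finite endpoint of $I$, then $\{ y = y_0 \}$ is invariant. A periodic solution has $\alpha' = 0$, hence $y = 0$, at some time, so it satisfies $y \in I$ at all times. On $I$ define
\[
U(y) := \int_0^y \frac{e^t - 1}{qe^t - p} \dd t, \qquad \text{so that} \qquad U''(y) = \frac{\delta e^y}{(qe^y - p)^2} > 0.
\]
We have $U(0) = U'(0) = 0$. Moreover $U \to \infty$ at both ends of $I$: at an infinite end by convexity, and at a finite end because $U'$ has a pole there.

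The function $U(y) - \log \cos \alpha$ is thus strictly convex and proper on $(-\frac{\pi}{2}, \frac{\pi}{2}) \times I$, and it is conserved by \eqref{eq:system}. Its zero level is the only equilibrium, $u \equiv 1$. Each level $E > 0$ is a single periodic orbit, whose least period we call $2\Theta(E)$. For $x > 0$, let $y_L(x) < 0 < y_R(x)$ be the roots of $U(y) = x$, and set
\[
m_L := y_L', \qquad m_R := y_R', \qquad w := m_R - m_L.
\]
So $w$ is the derivative of the width of the well $U$.

\begin{proposition} \label{prop:period}
    Let $n_k$ be the number of $E > 0$ with $\Theta(E) = \pi/k$. Then $N(p, q) = \sum_{k \ge 1} n_k$, and
    \begin{equation} \label{eq:period}
        \Theta(E) = \frac{1}{\delta} \int_0^E \frac{w(x) \dd x}{\sqrt{e^{2(E - x)} - 1}}.
    \end{equation}
\end{proposition}

\begin{proof}
    Rotation classes of nonconstant solutions correspond to nonconstant orbits that have $2\pi$ as a period, which gives the first claim. By the symmetry $(\theta, \alpha) \mapsto (-\theta, -\alpha)$ of \eqref{eq:system}, the half $\alpha > 0$ of an orbit takes time $\Theta$. Along it, $y$ falls from $y_R(E)$ to $y_L(E)$, and $\int (e^y - 1) \dd \theta = \int \alpha' \dd \theta = 0$. Hence
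    \[
    \delta \Theta = \int (qe^y - p) \dd \theta = \int_{y_L(E)}^{y_R(E)} \frac{\dd y}{\tan \alpha} = \int_{y_L(E)}^{y_R(E)} \frac{\dd y}{\sqrt{e^{2(E - U(y))} - 1}}.
    \]
    Now substitute $x = U(y)$ on each side of $0$.
\end{proof}

For $i = L, R$ we have $m_i = 1/U'(y_i) = q + \delta/(e^{y_i} - 1)$, and differentiation gives
\begin{equation} \label{eq:m}
    \delta m_i' = -P(m_i), \qquad P(m) := m(m - p)(m - q).
\end{equation}
Since $U'' > 0$, we have $m_L < 0 < m_R$ and $m_R' < 0 < m_L'$. In particular $w' < 0$. The limits of $1/U'$ at the ends of $I$ are
\begin{equation} \label{eq:infinity}
    m_R(\infty) = \max\{ q, 0 \}, \qquad m_L(\infty) = \min\{ p, 0 \},
\end{equation}
so $w > w(\infty) = \max\{ \delta, q, -p \}$.

To describe the behavior at $x = 0$, note that $\operatorname{sgn}(y) \sqrt{U(y)}$ is an analytic diffeomorphism of $I$ onto $\R$, because $U''(0) = 1/\delta > 0$. Its inverse $\gamma$ satisfies $\gamma'(0) = \sqrt{2\delta}$, $y_R = \gamma(\sqrt{x})$ and $y_L = \gamma(-\sqrt{x})$. Thus
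\begin{equation} \label{eq:zero}
    \sqrt{x} \, w = \frac{\gamma'(\sqrt{x}) + \gamma'(-\sqrt{x})}{2}, \qquad m_R + m_L = \frac{\gamma'(\sqrt{x}) - \gamma'(-\sqrt{x})}{2\sqrt{x}},
\end{equation}
and both functions extend analytically to $x = 0$. We can now read off the limits of $\Theta$, first found in \cite{LW}.

\begin{lemma} \label{lem:limits}
    The limits of $\Theta$ at $0$ and at $\infty$ are
    \[
    \Theta_0 = \frac{\pi}{\sqrt{\delta}}, \qquad \Theta_\infty = \frac{\pi}{2\delta} \max\{ \delta, q, -p \}.
    \]
\end{lemma}

\begin{proof}
    As $E \to 0$, the integrand in \eqref{eq:period} is $(1 + o(1)) \sqrt{\delta / (x(E - x))}$, uniformly in $x$. This gives $\Theta_0$. As $E \to \infty$, the integral over $(0, 1)$ tends to $0$. The rest equals $\int_0^{E - 1} w(E - t)(e^{2t} - 1)^{-1/2} \dd t$, which tends to $\frac{\pi}{2} w(\infty)$ by dominated convergence.
\end{proof}

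\subsection{The oscillator representation}

The period of an oscillation depends on the potential well only through its width, so the well may be taken to be symmetric \cite[\S 12]{LaLi}. Guided by this classical fact, we define $S$ and $V$ by
\[
S(x) := \frac{1}{\delta} \int_0^x e^\xi w(\xi) \dd \xi, \qquad V(\pm S(x)) := \frac{e^{2x} - 1}{2}, \qquad x \ge 0.
\]
By \eqref{eq:zero}, we have $\delta S(z^2) = \int_0^z e^{\zeta^2} (\gamma'(\zeta) + \gamma'(-\zeta)) \dd \zeta$ for $z \ge 0$. The right-hand side is an odd analytic function of $z \in \R$ with positive derivative, and it is unbounded because $w > \delta$. Hence $V$ is even and analytic on $\R$, and the force $f := V'$ satisfies $f(0) = 0$. With $Y := w^{-2}$, the chain rule gives successively
\begin{equation} \label{eq:force}
    f(S) = \frac{\delta e^x}{w} > 0, \qquad f'(S) = \delta^2 \left( Y + \frac{Y'}{2} \right), \qquad f''(S) S' = \frac{\delta^2}{2} (Y'' + 2Y')
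\end{equation}
for $x > 0$. Note that $Y' = -2w'/w^3 > 0$.

For $c > 0$, let $v(t, c)$ be the solution of
\begin{equation} \label{eq:oscillator}
    \ddot v + f(v) = 0, \qquad v(0) = 0, \quad \dot v(0) = c,
\end{equation}
and let $T(c)$ be the first positive zero of $\dot v$. We have $\dot v^2 + 2V(v) = c^2$. Substituting $v = S(x)$ in $T = \int \mathrm{d}v / \dot v$ and comparing with \eqref{eq:period}, we obtain
\begin{equation} \label{eq:T}
    T(c) = \int_0^E \frac{S'(x) \dd x}{\sqrt{e^{2E} - e^{2x}}} = \Theta(E) \qquad \text{for } c = \sqrt{e^{2E} - 1}.
\end{equation}

\subsection{The analysis of the force}

By \eqref{eq:force}, the sign of $f''$ is that of $2 + Y''/Y'$. To study it, set
\[
H := m_R + m_L - \frac{2(p + q)}{3}, \qquad A := \frac{p^2 - pq + q^2}{3}.
\]
Then $P'(m) = 3(m - \frac{p + q}{3})^2 - A$, and $m_R, m_L$ are the two numbers $\frac{p + q}{3} + \frac{H \pm w}{2}$. Subtracting the two equations \eqref{eq:m} therefore gives
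\begin{equation} \label{eq:w'}
    -\delta \frac{w'}{w} = \frac{3H^2 + w^2}{4} - A.
\end{equation}
Next, subtract and add the differentiated equations $\delta m_i'' = -P'(m_i) m_i'$. With $B := \frac{3}{4}(H^2 + w^2) - A$, the result is
\begin{equation} \label{eq:w''}
    -\delta w'' = Bw' + \tfrac{3}{2} HwH', \qquad -\delta H'' = BH' + \tfrac{3}{2} Hww'.
\end{equation}

\begin{lemma} \label{lem:width}
    The functions $H^2$ and $Y''/Y'$ are nondecreasing on $(0, \infty)$.
\end{lemma}

\begin{proof}
    Let $\kappa := H'/w'$ and $J := H\kappa$. Since $m_R' < 0 < m_L'$, we have $|\kappa| < 1$. By \eqref{eq:w''}, $\delta \kappa' = -\frac{3}{2} Hw(1 - \kappa^2)$, and so
    \begin{equation} \label{eq:J}
        J' = \kappa^2 w' - \frac{3}{2\delta} H^2 w (1 - \kappa^2) \le 0.
    \end{equation}
    As $x \to 0$, \eqref{eq:zero} shows that $H$ and $H'$ stay bounded while $w' \to -\infty$. Thus $J(0+) = 0$, whence $J \le 0$ and $(H^2)' = 2Jw' \ge 0$. Finally, \eqref{eq:w'} and \eqref{eq:w''} give
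    \begin{equation} \label{eq:logY}
        \delta \frac{Y''}{Y'} = \delta \frac{w''}{w'} - 3\delta \frac{w'}{w} = \frac{3}{2} (H^2 - wJ) - 2A,
    \end{equation}
    and $(H^2 - wJ)' = Jw' - wJ' \ge 0$.
\end{proof}

\begin{corollary} \label{cor:force}
    If $(p, q)$ is exceptional, then $f$ is linear. Otherwise there is an $s_0 \in [0, \infty]$ such that $f'' < 0$ on $(0, s_0)$ and $f'' > 0$ on $(s_0, \infty)$.
\end{corollary}

\begin{proof}
    The roots $0, p, q$ of $P$ form an arithmetic progression, in some order, exactly when $q = 2p$, $p = 2q$ or $p = -q$. On these lines the equation $A = \delta > 0$ gives $(1, 2)$, $(-2, -1)$ and $(-2, 2)$, respectively.

    At an exceptional pair, $P$ is therefore odd about $\frac{p + q}{3}$. So $m_R$ and $\frac{2(p + q)}{3} - m_L$ both solve $\delta m' = -P(m)$ and decrease from $+\infty$. Both are then determined by $x = \delta \int_m^\infty \mathrm{d}t / P(t)$, so $H \equiv 0$. Now \eqref{eq:logY} gives $Y''/Y' \equiv -2$, that is, $f'' \equiv 0$.

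    Conversely, suppose that $Y''/Y' \equiv -2$. Then the nonnegative terms $Jw'$ and $-wJ'$ both vanish, so $H \equiv 0$ by \eqref{eq:J}, and $A = \delta$ by \eqref{eq:logY}. By \eqref{eq:infinity}, the equality $H(\infty) = 0$ says that the roots of $P$ form an arithmetic progression. Hence $(p, q)$ is exceptional.

    At any other pair, $2 + Y''/Y'$ is thus analytic, nondecreasing and not identically zero. It has at most one zero, and the claim follows from \eqref{eq:force}.
\end{proof}

\section{Monotonicity and comparison} \label{sec:3}

Throughout this section, $q > p$ and $(p, q)$ is not exceptional.

\subsection{The critical points}

The proof below is the argument of Korman, Li and Ouyang \cite{KLO96} for the direction in which a solution curve turns, adapted to \eqref{eq:oscillator}.

\begin{theorem} \label{thm:critical}
    We have $\Theta'' < 0$ wherever $\Theta' = 0$. Consequently, $\Theta$ is either strictly monotone, or strictly increasing up to some point and strictly decreasing after it.
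\end{theorem}

\begin{proof}
    By \eqref{eq:T} we may work with $T(c)$. This function is smooth by the implicit function theorem, since $\ddot v(T) = -f(v(T)) < 0$. Put $\varphi := \partial_c v$, $\psi := \partial_c^2 v$ and $L := \partial_t^2 + f'(v)$. The functions $\varphi$, $\psi$ and $\ddot v$ vanish at $t = 0$, and
    \[
    L\varphi = 0, \qquad L\psi = -f''(v) \varphi^2, \qquad L\ddot v = -f''(v) \dot v^2.
    \]
    Differentiating $\dot v^2 + 2V(v) = c^2$ in $c$ gives $\dot v \dot\varphi + f(v) \varphi = c$. Hence $f(v(T)) \varphi(T) = c$. Also, $\varphi / \dot v$ has derivative $c / \dot v^2$, so it is positive and strictly increasing on $(0, T)$.

    Suppose that $T'(c) = 0$. Differentiating the identity $\dot v(T(c), c) = 0$ once and twice, we find at this $c$ that
    \[
    \dot\varphi(T) = 0, \qquad \dot\psi(T) = f(v(T)) T''(c).
    \]
    Integration by parts now gives $\int_0^T \varphi L\chi \dd t = \varphi(T) \dot\chi(T)$ whenever $\chi(0) = 0$. Apply this to $\chi = \ddot v$, for which $\dot\chi = -f'(v) \dot v$ vanishes at $T$, and to $\chi = \psi$:
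    \[
    \int_0^T f''(v) \varphi \dot v^2 \dd t = 0, \qquad \int_0^T f''(v) \varphi^3 \dd t = -c T''(c).
    \]
    By the first identity and Corollary~\ref{cor:force}, there is a $t_0 \in (0, T)$ such that $f''(v)$ is negative on $(0, t_0)$ and positive on $(t_0, T)$. With $\lambda := \varphi(t_0) / \dot v(t_0)$, the function $\varphi^2 - \lambda^2 \dot v^2$ has the same signs. Therefore
    \[
    -c T''(c) = \int_0^T f''(v) \varphi \, (\varphi^2 - \lambda^2 \dot v^2) \dd t > 0.
    \]
    The last assertion follows because two strict local maxima would enclose a local minimum.
\end{proof}

\subsection{The comparison with harmonic oscillators}

We use Sturm's comparison argument in the following form.

\begin{lemma} \label{lem:sturm}
    Let $\mu > 0$. If $f(s) \ge \mu^2 s$ for all $s > 0$, then $\Theta < \pi/(2\mu)$ everywhere.
\end{lemma}

\begin{proof}
    Suppose that $T(c) \ge \tau := \pi/(2\mu)$ for some $c$. Then
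    \[
    0 \le \dot v(\tau) = \int_0^\tau (\ddot v + \mu^2 v) \sin \mu t \dd t = \int_0^\tau (\mu^2 v - f(v)) \sin \mu t \dd t.
    \]
    The last integral is negative, since $f$ is linear on no interval by Corollary~\ref{cor:force}. This is absurd.
\end{proof}

When $p \le 0 \le q$, the limit $\Theta_\infty = \pi/2$ is itself one of the levels to be counted, and we must decide whether $\Theta$ exceeds it.

\begin{proposition} \label{prop:half}
    Let $p \le 0 \le q$ and $\omega := -pq/\delta$. If $\omega \ge 1$, then $\Theta < \pi/2$ everywhere. If $\omega < 1$, then $\Theta(E) > \pi/2$ for all large $E$.
\end{proposition}

\begin{proof}
    Let $\sigma := 1/m_R - 1/m_L$, so that $\sigma(0+) = 0$ and $\sigma' > 0$. By \eqref{eq:m}, we have $\delta (1/m_i)' = m_i - p - q + pq/m_i$. Hence $w/\delta = \sigma' + \omega\sigma$, and
    \begin{equation} \label{eq:S}
        S(x) = \omega e^x \sigma(x) + (1 - \omega) \int_0^x e^\xi \sigma'(\xi) \dd \xi.
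    \end{equation}

    Let $\omega \ge 1$. Lemma~\ref{lem:width} and \eqref{eq:infinity} give $|H| \le |H(\infty)| = |p + q|/3$, and so $|m_R + m_L| \le |p + q|$. Since $w > \delta$,
    \[
    \frac{4}{w\sigma} = \frac{-4 m_R m_L}{w^2} = 1 - \frac{(m_R + m_L)^2}{w^2} \ge 1 - \frac{(p + q)^2}{\delta^2} = \frac{4\omega}{\delta}.
    \]
    Together with \eqref{eq:force} and \eqref{eq:S}, this yields $f(S) = \delta e^x / w \ge \omega e^x \sigma \ge S$. Apply Lemma~\ref{lem:sturm} with $\mu = 1$.

    Let $\omega < 1$. The function $R(x) := S(x) - e^x$ has $R(0) = -1$ and $R' = e^x (w - \delta)/\delta > 0$. By \eqref{eq:T},
    \[
    \Theta(E) = \int_0^E \frac{e^x + R'(x)}{\sqrt{e^{2E} - e^{2x}}} \dd x \ge \frac{\pi}{2} - \arcsin e^{-E} + \frac{R(E) + 1}{e^E} = \frac{\pi}{2} + \frac{R(E) + o(1)}{e^E}
    \]
    as $E \to \infty$. So it suffices to show that $R(\infty) > 0$, and we may assume that $R(\infty)$ is finite. Then $e^x (w - \delta)$ is integrable, and as $w$ decreases, $w - \delta = o(e^{-x})$. The positive functions $m_R - q$ and $p - m_L$ add up to $w - \delta$, so both are $o(e^{-x})$. If $pq = 0$, this forces $e^{-x} \sigma \to \infty$, which is impossible because $\sigma' = w/\delta \to 1$ in that case. Thus $pq \neq 0$, and
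    \[
    \sigma = \frac{1}{q} - \frac{1}{p} + o(e^{-x}) = \frac{1}{\omega} + o(e^{-x}).
    \]
    Now \eqref{eq:S} gives $R(\infty) = (1 - \omega) \int_0^\infty e^\xi \sigma'(\xi) \dd \xi > 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:4}

One more comparison takes care of the level $\pi$.

\begin{lemma} \label{lem:pi}
    Let $(p, q)$ be a nonexceptional pair with $\delta \ge 1$, $q \ge 2p$ and $2q \ge p$. Then $\Theta < \pi$ everywhere.
\end{lemma}

\begin{proof}
    We have $3(\delta^2 - A) = (q - 2p)(2q - p) \ge 0$. Multiplying \eqref{eq:w'} by $Y$ therefore gives
    \[
    \frac{\delta}{2} Y' \ge \frac{1}{4} - AY \ge \frac{1}{4} - \delta^2 Y.
    \]
    Since $\delta \ge 1$ and $Y' > 0$, \eqref{eq:force} yields $f'(S) \ge \delta^2 Y + \frac{\delta}{2} Y' \ge \frac{1}{4}$. As $f(0) = 0$, Lemma~\ref{lem:sturm} applies with $\mu = 1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
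    Part (1) was proved in Section~\ref{sec:2}. For $\delta > 0$ we compute the numbers $n_k$ of Proposition~\ref{prop:period}.

    At an exceptional pair, $f$ is linear, so $\Theta$ is constant. Its value $\pi/\sqrt{\delta}$ is $\pi$ or $\pi/2$, and $N(p, q) = \infty$.

    At any other pair, Theorem~\ref{thm:critical} has the following consequences.
    \begin{enumerate}
        \item[(a)] $\Theta > \min\{ \Theta_0, \Theta_\infty \}$ everywhere.
        \item[(b)] Each value strictly between $\Theta_0$ and $\Theta_\infty$ is taken exactly once.
        \item[(c)] If $\Theta_0 < \Theta_\infty < \sup \Theta$, then the value $\Theta_\infty$ is taken exactly once.
    \end{enumerate}
    By Lemma~\ref{lem:limits}, $\Theta_0 = \pi/\sqrt{\delta}$ and $\Theta_\infty \ge \pi/2$, with equality exactly when $p \le 0 \le q$. The same lemma gives
    \[
    \pi - \Theta_\infty = \frac{\pi}{2\delta} \min\{ \delta, \, q - 2p, \, 2q - p \}.
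    \]

    Consider first $k = 1$. If both limits are at least $\pi$, then $n_1 = 0$ by (a). If both are at most $\pi$, then $n_1 = 0$ by Lemma~\ref{lem:pi}. Otherwise $n_1 = 1$ by (b). This last case occurs exactly when
    \[
    \delta < 1, \ q > 2p, \ 2q > p, \qquad \text{or} \qquad \delta > 1, \ \min\{ q - 2p, \, 2q - p \} < 0.
    \]

    Now let $k \ge 2$. If $k \ge \sqrt{\delta}$, then both limits are at least $\pi/k$, and $n_k = 0$ by (a). In particular $N(p, q) = n_1$ for $\delta \le 4$, which proves (2) and (3).

    For $\delta > 4$ there remain the $\lceil \sqrt{\delta} \, \rceil - 2$ integers with $2 \le k < \sqrt{\delta}$. For each of them $n_k = 1$ by (b), unless $k = 2$ and $p \le 0 \le q$. In that case, Proposition~\ref{prop:half} and (c) give $n_2 = 1$ if $\omega < 1$ and $n_2 = 0$ if $\omega \ge 1$. The condition $\omega \ge 1$ means that $p < 0 < q$ and $\frac{1}{q} - \frac{1}{p} \le 1$, and it implies $n_1 = 0$. Summing the $n_k$ proves (4).
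\end{proof}

\section*{Declaration on the use of AI}

This paper was written by Claude, an AI system developed by Anthropic. The proofs do not rely on computer algebra or numerical computation.

\end{document}
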